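\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{a_{\mathsf c}}
\newcommand{\n}{\mathbf n}
\newcommand{\w}{\mathsf w}
\newcommand{\D}{\mathsf D}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\lu}{\underline\lambda}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\dist}{dist}
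\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Plasmonic widths and interface regularity]{Resonance widths and regularity of the interface in transmission problems with sign-changing coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35B40, 35B65, 78A45}
\keywords{Scattering resonances; Sign-changing coefficient; Surface plasmons; Analytic and Gevrey regularity.}

\begin{abstract}
A two-dimensional cavity with a negative optical coefficient supports surface plasmons. The associated scattering resonances \(\ell_m\) are known to satisfy \(\Im\ell_m=O(m^{-\infty})\). We show that their true decay is governed by the regularity of the interface. For a cavity of any shape and of Gevrey order \(p\ge1\), we prove that \(|\Im\ell_m|\le\exp(-cm^{1/p})\). For homogeneous cavities with positive curvature we prove the converse. In particular, the widths are exponentially small if and only if the interface is real analytic. The equivalence holds for every concave rate between the polynomial and the exponential ones. It follows that \(O(m^{-\infty})\) cannot be improved for smooth cavities. We also show that the exponential rate cannot be improved for analytic ones. The converse relies on recovering the Fourier coefficients of the curvature from the radiation emitted by a plasmon.
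\end{abstract}

\maketitle

\section{Introduction}

Transmission problems whose leading coefficient changes sign describe the scattering of light by a metal or a metamaterial placed in a dielectric. The interface between the two media carries surface plasmons. A plasmon circulating around a bounded cavity loses its energy slowly, and produces a scattering resonance \(\ell\) close to the real axis. The \emph{width} \(|\Im\ell|\) is the inverse of its lifetime, and small widths cause tall peaks in the norm of the resolvent.

For smooth planar cavities, Carvalho and Moitier~\cite{CM} constructed plasmonic quasi-modes to all orders, and deduced a sequence of resonances with \(\Im\ell_m=O(m^{-\infty})\). Colin de Verdi\`ere~\cite{CdV} studied such quasi-modes in higher dimensions. For non-trapping cavities in any dimension, Fang and Galkowski~\cite{FG} proved that all resonances in a strip below the real axis are plasmonic, have widths \(O(|\ell|^{-\infty})\), and obey a Weyl law. To our knowledge this is the best available bound on the widths outside separable geometries, although the computations in~\cite{CM} point to exponential decay. For Rayleigh waves in elasticity, exponentially small widths were obtained for analytic boundaries by Vodev~\cite{Vo} and Gamblin~\cite{Ga}.

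These results go from regularity to small widths, and we know of no converse for surface waves. A model for a converse is found in the theory of Hill's operator. There, the spectral gaps decay exponentially if and only if the potential is analytic (Trubowitz~\cite{Tr}), and similar statements hold in Gevrey and more general classes (Djakov and Mityagin~\cite{DM}, P\"oschel~\cite{Po}).

We establish such a correspondence for plasmonic resonances, with the curvature in the role of the potential and the widths in the role of the gaps. The upper bound on the widths combines \(\mathtt T\)-coercivity~\cite{BCC} with a Combes--Thomas argument~\cite{CT} in the tangential frequency. For the converse we borrow the use of truncated weights from~\cite{DM,Po}. The main obstacle has no counterpart for Hill's operator: the frequencies of the plasmon are separated from the radiating ones by the glancing region. We cross it with a Carleman estimate on a complex translate of the interface. The use of Carleman estimates to bound widths from below goes back to Burq~\cite{Bu}.

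Section~\ref{sec:setting} contains the setting and the results. Section~\ref{sec:flat} explains the mechanism on an almost flat interface. Section~\ref{sec:direct} constructs accurate quasi-pairs and bounds the widths. Section~\ref{sec:converse} recovers the regularity of the interface from confined modes, and Section~\ref{sec:convex} applies this to the resonances of convex cavities. Section~\ref{sec:conclusion} lists what remains open. The glancing estimate is proved in Appendix~\ref{app:glancing}, and elementary facts on weights in Appendix~\ref{app:weights}.

\section{Problem setting and main result}\label{sec:setting}

\subsection{Mathematical settings}

Let \(\Omega\subset\R^2\) be the interior of a smooth Jordan curve \(\Gamma\). After a dilation, \(\Gamma\) has length \(2\pi\). Let \(a=\ac\in C^\infty(\overline\Omega;(-\infty,0))\) in \(\Omega\), and \(a=1\) outside. We always assume that
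\[
\ac<-1\quad\text{on }\Gamma .
\]
The cavity is \emph{homogeneous} if \(\ac=-\eta^2\) for a constant \(\eta>1\). The operator \(P=-\operatorname{div}(a^{-1}\nabla)\) acts on functions that are \(H^2\) on each side of \(\Gamma\) and satisfy the transmission conditions \([u]_\Gamma=[a^{-1}\partial_\n u]_\Gamma=0\), where \(\n\) is the outer normal. A \emph{resonance} is a pole \(\ell\) of the continuation of \((P-\ell^2)^{-1}\) across the positive real axis. It has a \emph{mode}, that is, a non-zero outgoing solution of \(Pu=\ell^2u\).

Let \(\gamma(s)\) be the counterclockwise arc-length parametrization of \(\Gamma\), and \(\kappa(s)\) the curvature. We use the tubular coordinates \(x=\gamma(s)+\rho\,\n(s)\), \(|\rho|\le\rho_0\), whose Jacobian is \(g=1+\rho\kappa\). Fourier coefficients in \(s\) are written \(\widehat\varphi(t)\), \(t\in\Z\). We put \(D_s=-i\partial_s\) and \(\jx=(1+\xi^2)^{1/2}\). The positive constants \(c,C\) do not depend on the frequency and may change from line to line.

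We use the following known results.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item \(P\) is self-adjoint, its essential spectrum is \([0,\infty)\), and it has no resonance in \((0,\infty)\). The transmission problem is elliptic, so the usual local estimates hold in piecewise Sobolev spaces. See \cite[Appendix~A]{CM}, \cite[Section~3]{CdV} and \cite[Appendix~A]{FG}.

\item Let \(\tau_0=(1+\ac^{-1})^{-1/2}>1\) on \(\Gamma\), with mean \(\overline\tau_0\). By \cite[Theorem~2.3 and Section~4]{CM} there are real numbers \(\lu_m=(m/\overline\tau_0)^2+O(m)\) and normalized \(\uu_m\) in the domain of \(P\) with
\[
\|(P-\lu_m)\uu_m\|=O(m^{-\infty}),\qquad \int\uu_m^2=O(m^{-\infty}).
\]
Up to \(O(m^{-\infty})\) in \(L^2\), \(\uu_m\) is supported near \(\Gamma\) and equals
\[
m^{1/2}\exp\Big(im\int_0^s\tau_0/\overline\tau_0\Big)\Psi_m(s,m\rho),
\]
where \(\Psi_m\) is smooth in \(s\) and of Schwartz class on each half-line, uniformly in \(m\). There are resonances with \(\ell_m^2=\lu_m+O(m^{-\infty})\) \cite[Theorem~2.4]{CM}.

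\item Suppose that, along a sequence \(k\to\infty\), there are normalized \(v^\pm\) in the domain of \(P\), supported in a fixed compact set, with \(\langle v^+,v^-\rangle\to0\) and \(\|(P-\lambda^\pm)v^\pm\|\le R\). Here \(\lambda^-\le\lambda^+\) are \(k^2+O(1)\) and \(R=O(k^{-\infty})\). Then at least two resonances, counted with multiplicity, satisfy
\[
\dist(\ell^2,[\lambda^-,\lambda^+])\le k^C(R+e^{-k}).
\]
This is Stefanov's form \cite[Theorem~3]{St} of the theorem of Tang and Zworski~\cite{TZ}. Its proof uses self-adjointness and the a priori bounds of~\cite{TZ}, but no lower bound on the operator. The hypotheses of~\cite{TZ} are verified for \(P\) in \cite[Section~5]{CM}.

\item If the cavity is non-trapping, for instance if \(\kappa>0\), then for every \(M>0\) the resonances with \(\Im\ell\ge-M\) satisfy \(\Im\ell=O((\Re\ell)^{-\infty})\) as \(\Re\ell\to\infty\) \cite[Theorem~1.3]{FG}.
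\end{enumerate}

\subsection{Main result}

We measure regularity and widths on the same scale.

\begin{definition}
A \emph{weight} is a concave nondecreasing function \(\omega\) on \([0,\infty)\) with \(\omega(0)=0\), \(\omega(t)\le t\) for \(t\ge1\), and \(\omega(t)/\log t\to\infty\). The curve \(\Gamma\) is \emph{of class \(\omega\)} if
\[
\sum_t|\widehat\kappa(t)|\,e^{\sigma\omega(|t|)}<\infty\qquad\text{for some }\sigma>0 .
\]
The cavity is of class \(\omega\) if, in addition, the same sum for \(\ac^{-1}(\cdot,\rho)\) is bounded uniformly for small \(\rho\le0\).
\end{definition}

Weights are subadditive, and \(\omega(t)\asymp\omega(t')\) when \(t\asymp t'\). For \(\omega(t)=t^{1/p}\), the curves of class \(\omega\) are the Gevrey curves of order \(p\). For \(\omega(t)=t\) they are the real analytic curves. The cavity is of the same class if \(\ac\) has this regularity up to \(\Gamma\).

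\begin{theorem}\label{thm:direct}
Let the cavity be of class \(\omega\). There is \(c>0\) such that, for large \(m\), there are two resonances \(\ell_m^\pm\), counted with multiplicity, with
\[
(\ell_m^\pm)^2=\lu_m+O(m^{-\infty}),\qquad 0<-\Im\ell_m^\pm\le e^{-c\,\omega(m)} .
\]
Moreover, if \(\chi_0\in C_c^\infty(\R^2)\) equals \(1\) near \(\overline\Omega\), there are \(c'>0\) and \(k_m>0\), with \(k_m^2=\lu_m+O(m^{-\infty})\), such that \(\|\chi_0(P-k_m^2-i0)^{-1}\chi_0\|\ge e^{c'\omega(m)}\) for large \(m\).
\end{theorem}

This theorem makes no geometric assumption. The next one is our main result. We call a sequence \(k_m\to\infty\) \emph{dense} if \(k_{m+1}/k_m\to1\).

\begin{theorem}\label{thm:iff}
Consider a smooth homogeneous cavity with \(\kappa>0\), and a weight \(\omega\). The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item \(\Gamma\) is of class \(\omega\).
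\item There is \(c>0\) such that, for each \(M>0\), all resonances with \(\Im\ell\ge-M\) and \(\Re\ell\) large enough satisfy \(|\Im\ell|\le e^{-c\,\omega(\Re\ell)}\).
\item There are \(c>0\) and resonances \(\ell_m\), with \((\Re\ell_m)\) dense, such that \(|\Im\ell_m|\le e^{-c\,\omega(\Re\ell_m)}\).
\end{enumerate}
For \(\omega(t)=t\), statements (i) and (iii) are equivalent for every smooth convex \(\Gamma\).
\end{theorem}

Convexity serves only to pass from small widths to the decay of the modes away from \(\Gamma\). In terms of that decay, the characterization holds for every curve.

\begin{definition}\label{def:confined}
Let \(k\) run through a sequence tending to \(\infty\), and let \(\rho_1>0\). Let \(u=u_k\) be defined for \(|\rho|\le\rho_1\), be smooth up to \(\Gamma\) from each side, and satisfy the transmission conditions. The sequence \((k,u)\) is \emph{\(\omega\)-confined} if \(\sup_j|\widehat{u|_\Gamma}(j)|=1\) and
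\begin{align}
|(P-k^2)u|&\le Ce^{-c\,\omega(k)}&&\text{for }0<|\rho|\le\rho_1,\label{eq:C1}\\
|u|+|\nabla u|&\le k^C\Big(e^{-c\,\omega(k)}+e^{-c\,k^{2/3}\omega(k)^{1/3}|\rho|}\Big)&&\text{for }1/k\le|\rho|\le\rho_1.\label{eq:C2}
\end{align}
\end{definition}

For \(\omega(t)=t\), \eqref{eq:C2} is the decay \(k^Ce^{-ck|\rho|}\) usually attributed to a surface plasmon.

\begin{theorem}\label{thm:confined}
For any smooth homogeneous cavity, \(\Gamma\) is of class \(\omega\) if and only if there is an \(\omega\)-confined sequence whose frequencies \(k\) are dense.
\end{theorem}

Two corollaries show that both ends of the scale are optimal.

\begin{corollary}\label{cor:smooth}
Let \(\eta>1\), and let \(e_m=O(m^{-\infty})\) be any positive sequence. There is a smooth homogeneous cavity with \(\ac=-\eta^2\) and \(\kappa>0\) for which no sequence of resonances with \(\ell_m^2=\lu_m+O(m^{-\infty})\) satisfies \(\Im\ell_m=O(e_m)\).
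\end{corollary}

\begin{corollary}\label{cor:analytic}
For a smooth convex homogeneous cavity, all resonances with large real part satisfy \(|\Im\ell|\ge e^{-C\Re\ell}\). If \(\Gamma\) is also analytic, then \(e^{-Cm}\le|\Im\ell_m^\pm|\le e^{-cm}\) for large \(m\).
\end{corollary}

\section{A model example: an almost flat interface}\label{sec:flat}

Let \(\ac=-\eta^2\) and \(\tau=(1-\eta^{-2})^{-1/2}\). On a flat interface, a wave \(e^{ik\xi s}w(r)\) with \(r=k\rho\) and a source \(F\) obeys
\begin{equation}\label{eq:ode}
w''-\mu_\pm^2w=F\quad(\pm r>0),\qquad w(0^+)=w(0^-),\qquad w'(0^-)=-\eta^2w'(0^+).
\end{equation}
Here \(\mu_-(\xi)=\sqrt{\xi^2+\eta^2}\) and \(\mu_+(\xi)=\sqrt{\xi^2-1}\). For \(|\xi|<1\) we take \(\mu_+=i\nu\), with \(\nu=\sqrt{1-\xi^2}\). If \(w\) has compact support, integration by parts gives
\begin{equation}\label{eq:traces}
w'(0^+)+\mu_+w(0)=-\int_0^\infty e^{-\mu_+r}F,\qquad
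w'(0^-)-\mu_-w(0)=\int_{-\infty}^0e^{\mu_-r}F .
\end{equation}
With \(\mathcal D(\xi)=\mu_+-\eta^{-2}\mu_-\), it follows that
\begin{equation}\label{eq:J}
\mathcal D(\xi)\,w(0)=\mathcal J_\xi F:=\eta^{-2}\int_{-\infty}^0e^{\mu_-r}F-\int_0^\infty e^{-\mu_+r}F .
\end{equation}
The only real zeros of \(\mathcal D\) are \(\pm\tau\). We have \(\mathcal D'(\tau)=\eta-\eta^{-3}\) and \(|\mathcal D(\xi)|\ge c\,\big||\xi|-\tau\big|\). The zeros correspond to the plasmons \(e^{\pm ik\tau s}e^{-p|r|}\), where \(p=p_+=\tau/\eta\) outside and \(p=p_-=\tau\eta\) inside.

On a half-line where \(\mu=\mu_\pm\) is positive,
\begin{equation}\label{eq:evan}
w(r)=w(0)e^{-\mu|r|}-\int_{\pm r'>0}\frac{e^{-\mu|r-r'|}-e^{-\mu|r+r'|}}{2\mu}F(r')\,dr' .
\end{equation}
For \(|\xi|<1\) and \(r\ge0\),
\begin{equation}\label{eq:osc}
w(r)=\int_r^\infty\frac{\sin\nu(r'-r)}{\nu}F(r')\,dr' .
\end{equation}
Inserting \eqref{eq:osc} in the second identity of \eqref{eq:traces} gives the condition for the absence of radiation:
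\begin{equation}\label{eq:K}
\mathcal K_\xi F:=\int_0^\infty\Big(\eta^2\cos\nu r-\mu_-\frac{\sin\nu r}{\nu}\Big)F-\int_{-\infty}^0e^{\mu_-r}F=0\qquad(|\xi|<1).
\end{equation}

Now bend the interface. We shall see that, to first order, the curvature turns the plasmon of frequency \(\tau\) into a source at frequency \(\xi\) equal to \(k^{-1}\widehat\kappa\big((\xi-\tau)k\big)\Phi_\xi\), where
\[
\Phi_\xi(r)=\big(\pm p_\pm-\tau(\tau+\xi)r\big)e^{-p_\pm|r|},\qquad\pm r>0 .
\]

\begin{lemma}\label{lem:coupling}
Let \(\beta_0=(\eta^2-1)/(2\eta)\). Then \(\mathcal J_\tau\Phi_\tau=\beta_0\mathcal D'(\tau)\). For \(|\xi|<1\),
\[
\mathcal K_\xi\Phi_\xi=\Lambda(\xi):=\frac{\tau(\eta^2+1)}{\eta}\,\frac{\sqrt{\xi^2+\eta^2}-\eta\xi}{(\tau-\xi)^2}>0 .
\]
\end{lemma}

\begin{proof}
The integral of \(e^{-\mu_\pm|r|}\Phi_\xi\) over \(\pm r>0\) is
\[
\pm\Big(\frac{p_\pm}{p_\pm+\mu_\pm}-\frac{\tau(\tau+\xi)}{(p_\pm+\mu_\pm)^2}\Big).
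\]
At \(\xi=\tau\) these two numbers are \(-\eta^2/(2\tau^2)\) and \(-1/(2\tau^2)\), which gives the first claim. For \(|\xi|<1\), the identity \(p_\pm^2-\mu_\pm^2=\tau^2-\xi^2\) turns them into
\[
\frac{p_+\mu_+-\tau\xi+1}{(\tau-\xi)^2}\qquad\text{and}\qquad-\frac{p_-\mu_--\tau\xi-\eta^2}{(\tau-\xi)^2}.
\]
Separating real and imaginary parts in the first, we find
\((\tau-\xi)^2\mathcal K_\xi\Phi_\xi=(p_++p_-)\mu_--(\eta^2+1)\tau\xi\).
\end{proof}

The computation is of the kind used for plasmons on rough surfaces~\cite{Ra}. It suggests that a plasmon that does not radiate forces \(\widehat\kappa\) to be small at frequencies of order \(k\). It proves nothing by itself, because near the analytic class the terms of all orders in \(\kappa\) have the same exponential size. Section~\ref{sec:converse} controls them.

\section{Accurate quasi-pairs for regular cavities}\label{sec:direct}

We modify \(P\) so that it no longer radiates, and then show that the eigenfunctions of the modified operator hardly see the modification.

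\subsection{A confining operator}

Fix \(\eps_0>0\) with \(1+\eps_0<\min\tau_0\), and \(0<\delta_0\le\min(\eps_0,\rho_0)\). Both are reduced below, \(\eps_0\) first. For large \(k\) let \(J=(1+\eps_0)k\) and
\[
Q=P+\B+2k^2\mathbf 1_{\{\dist(x,\Omega)\ge\delta_0\}},\qquad
\B=\mathbf 1_{\{0<\rho<\delta_0\}}\,g^{-1}(J^2-D_s^2)_+ .
\]
The operator \(Q\) is self-adjoint. It is a relatively compact perturbation of \(P+2k^2\), so its spectrum below \(2k^2\) is discrete. Let \(\chi(\rho)\) be a cut-off supported in \(|\rho|<\delta_0\) and equal to \(1\) for \(|\rho|\le\delta_0/2\). Put \(\|v\|_k^2=\|\nabla v\|^2+k^2\|v\|^2\).

\begin{lemma}\label{lem:Q}
Let the cavity be of class \(\omega\). If \(\eps_0\) and then \(\delta_0\) are small enough, there is \(c>0\) with the following property. For large \(k\), if \(Qv=\lambda v\), \(\|v\|=1\) and \(|\lambda-k^2|\le1\), then
\[
\big\|e^{ck\min(\dist(x,\Gamma),\delta_0)}v\big\|_k\le Ck^2,\qquad
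\|\B v\|+\|(P-\lambda)(\chi v)\|\le e^{-c\,\omega(k)} .
\]
\end{lemma}

\begin{proof}
By (K1), \(\|v\|_k\le Ck^2\). Write the form of \(Q-\lambda\) as \(q=q_+-q_-\), where \(q_+\) is the integral over the exterior and \(-q_-\) the integral over \(\Omega\). We write \(q_\pm(z)\) for \(q_\pm(z,z)\). Both forms are bounded and coercive for \(\|\cdot\|_k\) on their own side. This is clear except in \(0<\rho<\delta_0\). There \(q_+(z)\) is at least
\[
(1-C\delta_0)\big(\|\partial_\rho z\|^2+\|\max(|D_s|,J)z\|^2\big)-(1+C\delta_0)\lambda\|z\|^2 ,
\]
and we take \(\delta_0\ll\eps_0\).

\emph{Step 1: decay away from \(\Gamma\).} The function \(\psi=e^{\sigma k\min(\dist(x,\Gamma),\delta_0)}-1\) vanishes on \(\Gamma\) and commutes with \(\B\). Testing the equation against \(\psi^2v\) on each side separately gives
\[
q_+(\psi v)+q_-(\psi v)=\int|a|^{-1}|\nabla\psi|^2|v|^2\le C\sigma^2k^2\|(1+\psi)v\|^2 .
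\]
For small \(\sigma\) this proves the first estimate. Hence \(\tilde v=\chi v\) satisfies \(\|(Q-\lambda)\tilde v\|\le Ce^{-ck}\).

\emph{Step 2: \(\mathtt T\)-coercivity at low frequencies.} Let \(J_1=(1+2\eps_0)k\), and let \(\Pi\) be the projector onto \(|D_s|\le J_1\). Take \(z=\Pi z\) in \(H_0^1(|\rho|<\delta_0)\), with trace \(f\) on \(\Gamma\). Put \(z_1=\chi(\rho)e^{-\sqrt{\eps_0}k\rho}f(s)\) for \(\rho>0\). For large \(k\),
\[
q_+(z_1)\le C\eps_0k^2\|z_1\|^2\le C\sqrt{\eps_0}\,k\|f\|^2\le C\sqrt{\eps_0}\,q_-(z),
\]
by the trace inequality, with constants independent of \(\eps_0\) and \(\delta_0\). Choose \(\eps_0\) so that \(4q_+(z_1)\le q_-(z)\). Define \(\mathtt Tz=z-2z_1\) for \(\rho>0\) and \(\mathtt Tz=-z\) for \(\rho<0\). Then \(\mathtt Tz\in H_0^1\), \(\|\mathtt Tz\|_k\le C\|z\|_k\), and
\begin{equation}\label{eq:T}
\Re q(z,\mathtt Tz)\ge\tfrac12q_+(z)-2q_+(z_1)+q_-(z)\ge c\|z\|_k^2 .
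\end{equation}

\emph{Step 3: decay in frequency.} Let \(W=\exp\big(\sigma\,\omega((J_1-|D_s|)_+)\big)\). In tubular coordinates, the coefficients of \(q\) are \(g\) and \(a^{-1}g^{\pm1}\), and the term due to \(\B\) commutes with \(W\). The norm \(\sum|\widehat b(t)|e^{\sigma_0\omega(|t|)}\) is submultiplicative. For small \(\sigma_0\) and \(\delta_0\) it is therefore bounded on each coefficient \(b\), uniformly in \(\rho\). By subadditivity of \(\omega\),
\[
\|WbW^{-1}-b\|_{L^2\to L^2}\le\sum_t|\widehat b(t)|\big(e^{\sigma\omega(|t|)}-1\big)\le C\sigma\qquad(\sigma\le\sigma_0).
\]
Thus \(|q(W\tilde v,z')-q(\tilde v,Wz')|\le C\sigma\|W\tilde v\|_k\|z'\|_k\) for all \(z'\in H^1_0\). By Step 1 and \(\omega(J_1)\le J_1\), we also have \(|q(\tilde v,Wz')|\le C\|z'\|_k\) if \(\sigma\) is small.

Apply \eqref{eq:T} to \(z=\Pi W\tilde v=W\tilde v-(1-\Pi)\tilde v\). We get
\[
\|z\|_k\le C\big(1+\|\tilde v\|_k+\sigma\|W\tilde v\|_k\big),
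\]
hence \(\|W\tilde v\|_k\le Ck^2\) for small \(\sigma\). On the frequencies \(|D_s|\le J\) we have \(W\ge e^{\sigma\eps_0\omega(k)}\). So \(\|\B\tilde v\|\le k^Ce^{-\sigma\eps_0\omega(k)}\). Together with Step 1 and \(\log k=o(\omega(k))\), this gives the second estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:direct}}

Take \(k^2=\lu_m\). The phase of \(\uu_m\) has derivative \(k\tau_0(s)+O(1)\), and \(k\tau_0-J\ge ck\). Integration by parts in \(s\) gives \(\|\B\uu_m\|=O(m^{-\infty})\). So \(\uu_m\) and its complex conjugate are almost orthogonal quasi-modes of \(Q\), with error \(O(m^{-\infty})\). By the spectral theorem, \(Q\) has two orthonormal eigenfunctions \(v^\pm\) with eigenvalues \(\lambda^\pm=\lu_m+O(m^{-\infty})\).

By Lemma~\ref{lem:Q}, (K3) applies to the normalized functions \(\chi v^\pm\), with \(R=2e^{-c\,\omega(k)}\). This gives \(\ell_m^\pm\), and they are not real by (K1).

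For the last claim, take \(\delta_0\) so small that \(\chi_0\chi=\chi\), and put \(k_m^2=\lambda^+\). A compactly supported function is outgoing, so
\[
\chi v^+=\chi_0(P-k_m^2-i0)^{-1}\chi_0\,(P-k_m^2)(\chi v^+).
\]
The lower bound follows from Lemma~\ref{lem:Q}.\qed

\subsection{Proof of the direct part of Theorem~\ref{thm:confined}}

Use \(v=v^+\) and the dense frequencies \(\sqrt{\lambda^+}\). For \(|\rho|<\delta_0\) we have \((P-\lambda^+)v=-\B v\). By (K1) and induction, each piecewise Sobolev norm of \(v\) on \(|\rho|\le\delta_0/2\) is at most a power of \(k\). Interpolating these bounds with those of Lemma~\ref{lem:Q} gives the pointwise estimates \eqref{eq:C1} and \eqref{eq:C2}, with \(\rho_1=\delta_0/4\).

It remains to normalize. Let \(f=v|_\Gamma\). Green's formula gives \(c\le q_+(v)+q_-(v)\le k^C\|f\|_{L^2}\). Moreover
\begin{equation}\label{eq:norm}
\|f\|_{L^2}^2\le C\|f\|_{H^1}\sup_j|\widehat f(j)| .
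\end{equation}
So \(\sup|\widehat f|\ge k^{-C}\), and dividing by this number preserves the estimates.\qed

\section{From confined modes to the regularity of the interface}\label{sec:converse}

In this section the cavity is homogeneous and \(\Gamma\) is any smooth Jordan curve. The proof of the converse part of Theorem~\ref{thm:confined} has three stages.
\begin{itemize}[leftmargin=*]
\item We reduce it to improving a bound on a single Fourier coefficient of \(\kappa\) (Section~\ref{ss:reduction}).
\item We show that the mode inherits the decay of \(\widehat\kappa\), with no loss (Sections~\ref{ss:scales} and~\ref{ss:apriori}).
\item We pass to the limit in \eqref{eq:J} and \eqref{eq:K} (Section~\ref{ss:limit}).
\end{itemize}

\subsection{Reduction to one Fourier coefficient}\label{ss:reduction}

Let \((k,u)\) be \(\omega\)-confined and let \(N\ge10\). Suppose that integers \(n=n(k)\), numbers \(y=y(k)\ge0\) and a constant \(X\) satisfy
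\begin{equation}\label{eq:H}
\frac nk\to\tau-\frac12,\qquad yn=o(\omega(k)),\qquad
|\widehat\kappa(t)|\le\frac X{\w(t)}\quad(t\in\Z),
\end{equation}
where \(\w(t)=(1+|t|)^Ne^{y\min(|t|,n)}\). Note that \(y\to0\).

\begin{proposition}\label{prop:key}
There is \(N\ge10\), depending only on \(\Gamma\) and \(\eta\), such that \eqref{eq:H} implies
\(\limsup\w(n)|\widehat\kappa(n)|\le X/2\).
\end{proposition}

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:confined}]
For \(M>0\) let \(\omega_M=\min(\omega,M)\) and
\[
X(\sigma,M)=\sup_t\,(1+|t|)^Ne^{\sigma\omega_M(|t|)}|\widehat\kappa(t)| .
\]
Since \(\kappa\) is smooth, the supremum is attained and is continuous in \(\sigma\). The number \(X_0=X(0,M)\ge1\) does not depend on \(M\).

Suppose that \(\Gamma\) is not of class \(\omega\). Then \(\sup_MX(\sigma,M)=\infty\) for every \(\sigma>0\). So there is a sequence of pairs \((\sigma,M)\), with \(\sigma\to0\), such that \(X(\sigma,M)=2X_0=:X\). Let the supremum be attained at \(n\ge0\), which is possible because \(\kappa\) is real. Then \(\sigma\omega(n)\ge\log2\), so \(n\to\infty\).

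Put \(y=\sigma\omega_M(n)/n\). As \(\omega_M\) is concave and nondecreasing, \(\sigma\omega_M(t)\ge y\min(t,n)\) for \(t\ge0\). Hence \(|\widehat\kappa|\le X/\w\), with equality at \(n\). By density, we can attach to each \(n\) a member \((k,u)\) of the confined sequence so that \(n/k\to\tau-1/2\). Finally \(yn\le\sigma\omega(n)=o(\omega(k))\). This contradicts Proposition~\ref{prop:key}.
\end{proof}

\subsection{Scales and weights}\label{ss:scales}

Until the end of Section~\ref{ss:apriori}, \(N\ge10\) is arbitrary and \eqref{eq:H} holds. Constants may depend on \(N\) and \(X\). Let \(h=1/k\) and \(\alpha=\omega(k)/k\le1\). Choose \(\theta=\theta(k)\to0\) so slowly that \(yn+\log k=o(\theta^2\omega(k))\), and set
\[
\delta=\theta\alpha^{2/3},\qquad\eps=\theta^{1/4}\alpha^{1/3},\qquad T=k\delta,\qquad
\phi(r)=\eps|r|+\frac{\eps r^2}{2T}\quad(|r|\le T).
\]
Then
\begin{equation}\label{eq:scales}
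\eps\to0,\qquad\frac\delta{\eps^2}\to0,\qquad\frac h{\eps^3}\to0,\qquad\frac T{\log k}\to\infty,\qquad\max\phi=o(\theta\omega(k)),
\end{equation}
and \(\eps\le\phi'\le2\eps\) on \((0,T)\).

We use the variable \(r=k\rho\). Multiply \(u\) by a cut-off in \(r/T\), supported in \(|r|<T\) and equal to \(1\) for \(|r|\le T/2\), and keep the name \(u\). Let \(u_j(r)\) be its Fourier coefficients, and put \(f_j=u_j(0)\), \(\xi=hj\), \(\xi'=hj'\). We have
\[
h^2\Delta=\partial_r^2+h\kappa g^{-1}\partial_r+h^2(g^{-1}\partial_s)^2,\qquad g=1+hr\kappa .
\]
Therefore \(u_j\) solves \eqref{eq:ode} with the source \(F_j=(Eu)_j+R_j\), where
\begin{equation}\label{eq:E}
(Eu)_j=\sum_{j'}\Big[\tfrac12\xi'(\xi+\xi')\,\widehat{(g^{-2}-1)}(j-j')\,u_{j'}-h\,\widehat{(\kappa/g)}(j-j')\,u_{j'}'\Big].
\end{equation}
The remainder comes from \eqref{eq:C1} and from the cut-off. By \eqref{eq:C2}, it satisfies \(|R_j|\le e^{-c\theta\omega(k)}\).

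Let \(m\) be an integer nearest to \(\tau k\). Fix \(c_0>0\) with \(6c_0<\min(\tau-1,1/2)\), and define
\begin{gather*}
G=\big\{j:\big||\xi|-1\big|\le c_0\big\},\qquad d_j=\min\big(\big||j|-m\big|,n\big),\\
\Theta_j=\min\big(1,h(1+\dist(j,G))\big)^5,\qquad V_j=\Theta_j\,\w(d_j).
\end{gather*}
The set \(G\) is the glancing region. The factor \(\Theta_j\) equals \(h^5\) on \(G\), which will absorb the polynomial loss of the Carleman estimate. It is bounded below when \(||\xi|-1|\ge2c_0\), and in particular when \(d_j\le c_0k\). Hence
\begin{equation}\label{eq:Vlow}
V_j\ge c\,(1+d_j)^{N-5}e^{yd_j}.
\end{equation}
By \eqref{eq:scales} and the choice of \(\theta\), we have \(V_je^\phi|R_j|\le h^3\) for large \(k\). For a sequence of functions \(w=(w_j(r))\) put
\[
Z_j[w]=\jx^2|w_j|+\jx|w_j'|,\qquad\nn w(r)=\sup_jV_jZ_j[w](r).
\]
Finally let
\[
\M=1+\sup_{0<|r|\le T}e^{\phi(r)}\nn u(r).
\]
This is finite for each \(k\), because \(u\) is piecewise smooth and \(V_j\le\w(n)\).

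Lemma~\ref{lem:conv} gives
\begin{equation}\label{eq:conv}
\sum_{t'}\frac1{\w(t-t')\w(t')}\le\frac C{\w(t)},\qquad
\sum_{j'}\frac{\langle h(j-j')\rangle}{\w(j-j')V_{j'}}\le\frac C{V_j}.
\end{equation}
Since \(h|r|\le\delta\to0\), the first inequality allows us to expand powers of \(g^{-1}\) in Neumann series. The Fourier coefficients of \(g^{-2}-1+2hr\kappa\) are at most \(C(hr)^2/\w\), and those of \(\kappa/g-\kappa\) are at most \(Ch|r|/\w\). Using \(|\xi'(\xi+\xi')|\le C\langle\xi'\rangle^2\langle h(j-j')\rangle\) and the second inequality, we obtain
\begin{equation}\label{eq:Ebound}
V_j|(Ew)_j(r)|\le Ch(1+|r|)\,\nn w(r).
\end{equation}
In particular,
\begin{equation}\label{eq:Fbound}
V_j|F_j(r)|\le Ch(1+|r|)\,e^{-\phi(r)}\M .
\end{equation}

\subsection{A priori estimates}\label{ss:apriori}

We distinguish three kinds of components of \(u\).

The \emph{evanescent} ones are all the \(u_j\) on \(r<0\), and the \(u_j\) with \(|\xi|>1+c_0\) on \(r>0\). For them \(\mu_\pm\ge4c_1\jx\), with a constant \(c_1>0\). We set \(u^0_j=f_je^{-\mu_\pm|r|}\) for these components, and \(u_j^0=0\) for all others. By \eqref{eq:evan},
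\begin{equation}\label{eq:Zev}
Z_j[u-u^0](r)\le C\jx\int e^{-4c_1\jx|r-r'|}|F_j(r')|\,dr' .
\end{equation}

The \emph{oscillating} components are those with \(|\xi|<1-c_0\) on \(r>0\). By \eqref{eq:osc},
\begin{equation}\label{eq:Zosc}
Z_j[u](r)\le C\int_r^T|F_j(r')|\,dr' .
\end{equation}

The \emph{glancing} components are controlled by the next lemma, proved in Appendix~\ref{app:glancing}.

\begin{lemma}\label{lem:glancing}
For \(j\in G\) and \(r\ge0\), we have \(V_je^{\phi(r)}Z_j[u](r)\le Ch^2\M\).
\end{lemma}

\begin{lemma}\label{lem:apriori}
We have \(\M\le C\) and, uniformly in \(j\),
\begin{equation}\label{eq:fbound}
V_j\jx^2|f_j|\le\frac C{1+d_j}+o(1).
\end{equation}
Moreover, there is \(j\) with \(d_j\le C\) and \(|f_j|\ge1/2\).
\end{lemma}

\begin{proof}
Insert \eqref{eq:Fbound} in \eqref{eq:Zev} and \eqref{eq:Zosc}, and use \(h(1+|r|)\le2\delta\). With Lemma~\ref{lem:glancing}, this gives
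\(e^\phi\nn{u-u^0}\le C(\delta/\eps+h^2)\M=o(\M)\). Hence
\begin{equation}\label{eq:M}
\M\le C+C\sup_jV_j\jx^2|f_j| .
\end{equation}
We now bound \(V_j\jx^2|f_j|\).
\begin{itemize}[leftmargin=*]
\item For \(j\in G\) it is at most \(Ch^2\M\), by Lemma~\ref{lem:glancing}.
\item For \(|\xi|<1-c_0\) it is at most \(Ch\eps^{-2}\M=o(\M)\), by \eqref{eq:Zosc} and \eqref{eq:Fbound}.
\item For \(|\xi|>1+c_0\), \eqref{eq:Fbound} gives \(V_j|\mathcal J_\xi F_j|\le Ch\M/\jx\). By \eqref{eq:J}, the quantity is at most \(Ch\jx\M/||\xi|-\tau|\le C\M/d_j\) when \(d_j\ge1\).
\item For \(d_j\le L\) it is at most a constant \(C_L\), since \(|f_j|\le1\).
\end{itemize}
So \eqref{eq:M} gives \(\M\le C_L+(C/L+o(1))\M\). Taking \(L\) large proves \(\M\le C\), and then \eqref{eq:fbound}. The last claim follows from \eqref{eq:Vlow} and \(\sup|f_j|=1\).
\end{proof}

Next we isolate the leading part of the source:
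\[
F_j^0(r)=-h\sum_{j'}\widehat\kappa(j-j')\big(r\,\xi'(\xi+\xi')\,u^0_{j'}+\partial_ru^0_{j'}\big),\qquad r\ne0 .
\]

\begin{lemma}\label{lem:leading}
We have \(\nn{u-u^0}\le Ch^{1/3}\) on \(|r|\le T\), and \(\sup_jV_j\|F_j-F_j^0\|_{L^1(\R)}=o(h)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apriori}, \(\nn{u^0}\le Ce^{-4c_1|r|}\) and \(V_j|F_j|\le Ch\eps^{-1}e^{-\eps|r|/2}\). Then \eqref{eq:Zev}, \eqref{eq:Zosc} and Lemma~\ref{lem:glancing} give
\[
\nn{u-u^0}\le Ch\eps^{-2}e^{-\eps|r|/2}.
\]
This proves the first claim, since \(\eps^3\ge h\). Apply \eqref{eq:Ebound} to \(u^0\) and to \(u-u^0\) separately, and repeat the argument:
\[
V_j|F_j|\le Che^{-c_1|r|}+C\frac{h^2}{\eps^3}e^{-\eps|r|/4},\qquad
\nn{u-u^0}\le Che^{-c_1|r|}+C\frac{h^2}{\eps^4}e^{-\eps|r|/4}.
\]
By \eqref{eq:Ebound} and \eqref{eq:scales},
\[
V_j\int_{-T}^T|(E(u-u^0))_j|\,dr\le C(h^2+h^3\eps^{-6})=o(h).
\]
The expansions of \(g^{-2}\) and \(\kappa/g\) give \(V_j|(Eu^0)_j-F_j^0|\le Ch^2(1+|r|)^2e^{-4c_1|r|}\). The remainder \(R_j\), and the part of \(F_j^0\) in \(|r|>T\), also contribute \(o(h)\).
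\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{ss:limit}

Pass to a subsequence that realizes the upper limit. By a diagonal argument, we may assume that \(\tau k-m\to\varsigma\) and that, for every \(t\in\Z\),
\[
f_{\pm m+t}\to A_\pm(t),\qquad
\frac{\w(n)}X\widehat\kappa(-n+t)\to\mathsf b_+(t),\qquad
\frac{\w(n)}X\widehat\kappa(2m-n+t)\to\mathsf b_-(t).
\]
By Lemma~\ref{lem:apriori}, \(|A_\pm(t)|\le C(1+|t|)^{-N}\), and \(A_+\) and \(A_-\) do not both vanish. By \eqref{eq:H} and \(y\to0\),
\begin{equation}\label{eq:b}
|\mathsf b_+|\le1,\qquad|\mathsf b_-|\le\vartheta^N,\qquad\vartheta:=\frac{\tau-1/2}{\tau+1/2}<1 .
\end{equation}
We must show that \(|\mathsf b_+(0)|\le1/2\).

Let \(j=j(k)\) satisfy \(hj\to\xi_0\). By \eqref{eq:conv} and \eqref{eq:fbound}, the terms of \(h^{-1}V_jF_j^0\) with \(d_{j'}>L\) have total \(L^1\) norm at most \(C/L+o(1)\). For fixed \(t'\), the term \(j'=\pm m+t'\) of \(h^{-1}F_j^0\) is
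\[
\widehat\kappa(j-j')\,f_{j'}\,\big(\Phi_{\pm\xi_0}+o(1)\big)\qquad\text{in }L^1(\R).
\]
Together with Lemma~\ref{lem:leading}, this lets us pass to the limit in \eqref{eq:J} and \eqref{eq:K}, letting first \(k\) and then \(L\) tend to infinity.

\emph{The amplitudes.} Take \(j=\pm m+t\) in \eqref{eq:J} and divide by \(h\). Since \(\widehat\kappa(t')\to0\) as \(|t'|\to\infty\), the frequencies near \(\mp m\) do not contribute. Lemma~\ref{lem:coupling} gives
\[
(\pm t-\varsigma)A_\pm(t)=\beta_0\,(\widehat\kappa*A_\pm)(t).
\]
So the periodic functions \(a_\pm=\sum_tA_\pm(t)e^{its}\) solve a first-order equation, and
\[
a_\pm(s)=a_\pm(0)\exp\Big(\pm i\int_0^s(\varsigma+\beta_0\kappa)\Big).
\]
Replacing \(u\) by \(\overline u\) if necessary, we may assume that \(|a_+(0)|\ge|a_-(0)|\). Then \(a_+\) does not vanish. Its periodicity and \(\int\kappa=2\pi\) give \(\varsigma+\beta_0\in\Z\). Therefore
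\[
\big\|\widehat{a_-/a_+}\big\|_{\ell^1}\le C_\Gamma,
\]
where \(C_\Gamma\) is the \(\ell^1\) norm of the Fourier coefficients of \(\exp\big(-2i\beta_0\int_0^s(\kappa-1)\big)\). This number depends only on \(\Gamma\) and \(\eta\).

\emph{The radiation condition.} Take \(j=m-n+t\). Then \(hj\to1/2\) and \(V_j\asymp\w(n)\). Multiply \eqref{eq:K} by \(\w(n)/(hX)\). In the limit, Lemma~\ref{lem:coupling} gives
\[
\Lambda(\tfrac12)\,\mathsf b_+*A_++\Lambda(-\tfrac12)\,\mathsf b_-*A_-=0\qquad\text{on }\Z .
\]
Convolve with the Fourier coefficients of \(1/a_+\), which are summable. By \eqref{eq:b},
\[
|\mathsf b_+(0)|\le\frac{\Lambda(-1/2)}{\Lambda(1/2)}\,C_\Gamma\,\vartheta^N .
\]
This is at most \(1/2\) once \(N\) is large in terms of \(\Gamma\) and \(\eta\).\qed

\section{Resonances of convex cavities}\label{sec:convex}

\subsection{Small widths imply confinement}

\begin{lemma}\label{lem:convex}
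Let the cavity be convex and homogeneous. Consider resonances with \(k=\Re\ell\to\infty\) and \(|\Im\ell|\le e^{-A}\), where \(A/\log k\to\infty\). Normalize their modes by \(\sup_j|\widehat{u|_\Gamma}(j)|=1\). There is \(C_0\) such that, for large \(k\), we have \(|u|\le k^{C_0}\) for \(|\rho|\le\rho_0\), and
\begin{align*}
|u|+|\nabla u|&\le k^{C_0}e^{-k|\rho|}&&(-\rho_0\le\rho\le-1/k),\\
|u|+|\nabla u|&\le Ck^{C_0}\big(e^{-cA+Ckb^p}+e^{-kb\rho}\big)&&(1/k\le\rho\le\rho_0).
\end{align*}
Here \(b\in(0,b_0]\) is arbitrary, and so is \(b_0\), on which only \(C\) depends. We can take \(p=2\) in general, and \(p=3\) if \(\kappa>0\).
\end{lemma}

\begin{proof}
\emph{Polynomial bounds.} Let \(f\) and \(f_1\) be the exterior Dirichlet and Neumann traces of \(u\). With \(\mathcal G_\ell(x)=\frac i4H_0^{(1)}(\ell|x|)\), Green's formula for outgoing solutions reads
\begin{equation}\label{eq:green}
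u(x)=\int_\Gamma(f\,\partial_{\n}-f_1)\,\mathcal G_\ell(x-z)\,ds(z),\qquad x\notin\overline\Omega,
\end{equation}
where \(\partial_\n\) acts on \(z\). For the moment normalize \(u\) in \(L^2\) of a large disk. By (K1), its piecewise Sobolev norms on a smaller disk are bounded by powers of \(k\). Green's formula in \(\Omega\) gives \(\|u\|_{H^1(\Omega)}^2\le k^C\|f\|\), and the trace inequality then gives \(\|f_1\|\le k^C\|f\|^{1/4}\). With \eqref{eq:green}, we get \(1\le k^C\|f\|^{1/4}\). By \eqref{eq:norm}, \(\sup|\widehat f|\ge k^{-C}\). So the polynomial bounds persist with the normalization of the lemma.

The interior estimate follows from the analogue of \eqref{eq:green} in \(\Omega\), whose kernel is a multiple of \(K_0(\eta\ell|x-z|)\).

\emph{The far field.} Let \(\tilde u\) be given by \eqref{eq:green} with \(\mathcal G_k\) in place of \(\mathcal G_\ell\). Then \(u-\tilde u\) and its gradient are \(O(k^Ce^{-A})\) on bounded sets, at distance at least \(1/k\) from \(\Omega\). With \(\mathbf e(\zeta)=(\cos\zeta,\sin\zeta)\), the far field of \(\tilde u\) is the entire function
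\[
\mathcal F(\zeta)=\int_\Gamma(f\,\partial_\n-f_1)\,e^{-ik\,\mathbf e(\zeta)\cdot z}\,ds(z).
\]
On a large circle, \(\Im\int\overline u\,\partial_{|x|}u=-\Im(\ell^2)\int|u|^2\), the last integral being over the disk. The same flux for \(\tilde u\) equals \(\frac1{8\pi}\int_0^{2\pi}|\mathcal F|^2\). Since \(|\mathcal F'|\le k^C\) on \(\R\), we conclude that \(|\mathcal F|\le k^Ce^{-A/3}\) on \(\R\). This bound does not depend on the choice of Cartesian coordinates.

\emph{From the far field to the near field.} Given an exterior point \(x\), choose Cartesian coordinates in which \(x=(0,\rho)\) and the origin is the nearest point of \(\Gamma\). By convexity, \(\Gamma\subset\{z_2\le0\}\). Sommerfeld's plane wave expansion of \(\mathcal G_k\) gives
\[
\tilde u(x)=\frac i{4\pi}\int e^{ik\,\mathbf e(\zeta)\cdot x}\,\mathcal F(\zeta)\,d\zeta ,
\]
along the polygonal path \(i\infty\to0\to\pi\to\pi-i\infty\). The horizontal part contributes \(O(k^Ce^{-A/3})\). The two vertical parts are symmetric, and we treat the first.

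For \(\zeta=\zeta_1+i\zeta_2\) with \(\zeta_2\ge0\), and \(z\in\Gamma\),
\[
\Im\mathbf e(\zeta)\cdot z=\sinh\zeta_2\,(z_2\cos\zeta_1-z_1\sin\zeta_1)\le C|\zeta_1|^{p-1}\sinh\zeta_2 .
\]
For \(p=3\) we used that \(z_2\le-cz_1^2\) on \(\Gamma\) when \(\kappa>0\). Thus \(|\mathcal F(i\zeta_2)|\le k^C\cosh\zeta_2\), and the part \(\zeta_2\ge b\) contributes at most \(Ck^Ce^{-kb\rho}\), because \(k\rho\ge1\).

On the square \(|\zeta_1|\le b\), \(0\le\zeta_2\le2b\), we have \(|\mathcal F|\le Ck^Ce^{Ckb^p}\). The harmonic measure of its bottom side, seen from the segment \([0,ib]\), is bounded below by an absolute constant. By the two-constants theorem, \(|\mathcal F|\le Ck^Ce^{-cA+Ckb^p}\) on that segment. The powers of \(k\) in these bounds do not depend on \(b_0\). The gradient is estimated in the same way.
\end{proof}

Suppose now that \(A=c\,\omega(k)\). If \(\kappa>0\), take \(b=c'(\omega(k)/k)^{1/3}\) with \(c'\) small. If \(\omega(t)=t\), take for \(b\) a small constant. In both cases Lemma~\ref{lem:convex} gives \eqref{eq:C2}. Also \((P-k^2)u=(\ell^2-k^2)u\) gives \eqref{eq:C1}. So \emph{the modes form an \(\omega\)-confined sequence}.

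\subsection{Proof of Theorem~\ref{thm:iff}}

The last observation and Theorem~\ref{thm:confined} show that (iii) implies (i). Theorem~\ref{thm:direct} shows that (i) implies (iii). This covers the statement on convex curves as well. By (K2), (ii) implies (iii). It remains to prove that (i) implies (ii).

Take any sequence of resonances in a strip with \(k=\Re\ell\to\infty\). By (K4) and Lemma~\ref{lem:small}, there is a weight \(\omega_0\) with \(|\Im\ell|\le e^{-\omega_0(k)}\). So the modes \(U\) are \(\omega_0\)-confined. Since \(\kappa\) is smooth, \eqref{eq:H} holds for this weight with \(y=0\), \(N=10\) and \(n=\lfloor(\tau-1/2)k\rfloor\).

Let \(u\) be the truncation of \(U\) from Section~\ref{ss:scales}. Both \((P-k^2)u\) and \(U-u\) are \(O(k^{-\infty})\) on \(|\rho|\le\rho_0\). Lemma~\ref{lem:apriori} gives some \(|f_j|\ge1/2\) with \(|u_j'|\le C\), so \(\|u\|_{L^2(\R^2)}\ge ck^{-1/2}\). With \eqref{eq:Vlow}, it also gives \(|u_j|\le Ck^{-5}\) for \(|j|\le J\), so \(\|\B u\|\le Ck^{-5/2}\). Therefore \(\|(Q-k^2)u\|=o(\|u\|)\).

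Let \(v_1,\dots,v_I\) be orthonormal eigenfunctions of \(Q\) spanning its spectral subspace for \([k^2-1,k^2+1]\). The projection of \(u\) on this subspace has norm at least \(\|u\|/2\). By (K1) and the Sobolev embedding, unit vectors of the subspace are bounded by \(Ck^2\) on \(|\rho|\le\delta_0\). So \(\sum_i|v_i|^2\le Ck^4\) there. By Lemma~\ref{lem:Q} each \(v_i\) has most of its mass in that set, hence \(I\le Ck^4\).

It follows that some \(v=v_i\), with eigenvalue \(\lambda\), satisfies \(|\langle U,\chi v\rangle|\ge ck^{-5/2}\). Finally,
\[
(\ell^2-\lambda)\langle U,\chi v\rangle=\langle U,(P-\lambda)(\chi v)\rangle .
\]
Lemma~\ref{lem:Q} now gives \(|\Im\ell^2|\le k^Ce^{-c\,\omega(k)}\), with \(c\) independent of the sequence. This proves (ii).\qed

\subsection{Proof of Corollary~\ref{cor:smooth}}

By Lemma~\ref{lem:small} there is a weight with \(e_m\le e^{-\omega(m)}\) for large \(m\). Choose increasing positive even integers \(n_p\) with \(\omega(n_p)\ge p^2\log n_p\), and put
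\[
\kappa(s)=1+\sum_{p\ge1}2^{-p-1}e^{-\omega(n_p)/p}\cos(n_ps).
\]
This function is smooth, positive, \(\pi\)-periodic and of mean \(1\). It is therefore the curvature of a closed convex curve of length \(2\pi\). The curve is not of class \(\omega\), so statement (iii) of Theorem~\ref{thm:iff} fails. Since \(\sqrt{\lu_m}\sim m/\tau\) is dense, the claim follows.\qed

\subsection{Proof of Corollary~\ref{cor:analytic}}

Suppose that \(|\Im\ell|\le e^{-A}\) along a sequence with \(k=\Re\ell\to\infty\) and \(A/k\to\infty\). The modes are confined for \(\omega(t)=t\). Apply Lemmas~\ref{lem:apriori} and~\ref{lem:leading} with \(y=0\). They give an index \(j\) with \(|f_j|\ge1/2\) and
\[
u_j(r)=f_j\,e^{-(p_++O(h))r}+O(h^{1/3}),\qquad0\le r\le T/2 .
\]
At \(r=(\log k)/(4p_+)\) we get \(|u_j|\ge ck^{-1/4}\). But Lemma~\ref{lem:convex}, with \(b=4p_+(C_0+1)\), gives \(|u_j|\le Ck^{-1}\) at the same point. This contradiction proves the lower bound. The upper bound is Theorem~\ref{thm:direct}.\qed

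\section{Conclusion}\label{sec:conclusion}

For homogeneous planar cavities with positive curvature, the widths of the plasmonic resonances and the Fourier coefficients of the curvature decay on the same scale, from the smooth class to the analytic one. The upper bound on the widths holds for every shape and for variable coefficients.

We have not proved Theorem~\ref{thm:iff} for non-convex non-trapping cavities, where we expect it to remain true. By Theorem~\ref{thm:confined}, the missing step for the converse is to show that small widths force \eqref{eq:C2} inside the concavities of \(\Gamma\). We also do not identify the best constant \(c\) in the exponent. Finally, the proofs use Fourier series on \(\Gamma\) and are limited to dimension two.

\appendix

\section{Proof of Lemma~\ref{lem:glancing}}\label{app:glancing}

We treat \(j>0\); the change \(s\mapsto-s\) gives the other case. Here \(|\cdot|\) is the \(L^2\) norm in \(s\), \((\cdot,\cdot)\) is the real part of the corresponding inner product, and \(\D=hD_s\).

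\subsection{Complex translation}

If \(|hj-1|\le5c_0\), then \(d_j=m-j\asymp k\), so \(V_j\asymp\Theta_jk^Ne^{y(m-j)}\). Let \(G'=\{j:|hj-1|\le3c_0\}\) and
\[
v=k^N\sum_{j\in G'}e^{y(m-j)}u_j(r)\,e^{ijs}.
\]
Every power of \(\D\) is bounded on functions with frequencies in \(G'\). As \(\Theta_j=h^5\) on \(G\), it suffices to prove that
\begin{equation}\label{eq:goal}
e^\phi(|v|+|v'|)\le Ck^3\M\qquad\text{for }r>0 .
\end{equation}

For a function \(\varphi\) of \(s\), put \(\varphi^y=\sum_{|t|\le c_0k}e^{-yt}\widehat\varphi(t)e^{its}\). Let \(b=(g^{-2})^y\). Since \(c_0k<n\), \eqref{eq:H} and \eqref{eq:conv} show that
\[
b-1,\ \partial_sb,\ \partial_s^2b=O(h|r|),\qquad\partial_rb=O(h),\qquad(\kappa/g)^y=O(1).
\]
By \eqref{eq:E}, \(v\) satisfies the transmission conditions of \eqref{eq:ode} and
\begin{equation}\label{eq:v}
v''-\mu_\pm(\D)^2v=\tilde F:=\D(b-1)\D v-\tfrac12(\D b)\D v-h(\kappa/g)^yv'+S .
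\end{equation}
The coefficient \(\widehat S(j)\) vanishes unless \(|hj-1|\le4c_0\). It equals \(k^Ne^{yd_j}\) times the following:
\begin{itemize}[leftmargin=*]
\item for \(j\in G'\), the sum of \(R_j\) and of the terms of \eqref{eq:E} with \(j'\notin G'\) or \(|j-j'|>c_0k\);
\item for \(j\notin G'\), minus the sum of the terms with \(j'\in G'\) and \(|j-j'|\le c_0k\).
\end{itemize}
In each of these terms, either \(|j-j'|>c_0k\), or \(|j-j'|\le c_0k\) and \(2c_0\le|hj'-1|\le5c_0\). In the second case \(V_{j'}\asymp k^Ne^{yd_{j'}}\). In the first case we use \eqref{eq:Vlow} and
\[
\sum_{j'}\langle h(j-j')\rangle^{1-N}(1+d_{j'})^{5-N}\le C ,
\]
which follows by summing over \(d_{j'}<n\) and \(d_{j'}=n\) separately. Since \(d_j\le d_{j'}+\min(|j-j'|,n)\), in both cases
\[
k^Ne^{yd_j}\sum\frac{\langle h(j-j')\rangle}{\w(j-j')V_{j'}}\le C .
\]
Thus \(|\widehat S(j)|\le Ce^{-\phi}\M\), and
\begin{equation}\label{eq:S}
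|S|\le Ck^{1/2}e^{-\phi}\M,\qquad|\tilde F|\le Ch\big(|r|\,|v|+|v'|\big)+|S| .
\end{equation}

\subsection{Carleman estimate}

Let \(\|\cdot\|\) be the \(L^2\) norm on \(0<r<T\). Put
\[
z=e^\phi v,\qquad\mathcal E^2=\|z'\|^2+\eps^2\|z\|^2,\qquad\mathcal C=|v(0)|+|v'(0^+)| .
\]
Let \(B_1=\D(\Re b)\D-1\), \(B_2=\D(\Im b)\D\) and \(\mathcal L=\partial_r^2-B_1-iB_2\). By \eqref{eq:v}, \eqref{eq:S}, \(\delta\le\eps\) and \(T\le k\),
\begin{equation}\label{eq:Lv}
\|e^\phi\mathcal Lv\|\le Ch\mathcal E+Ck\M .
\end{equation}
With \(Y=\phi'^2-B_1\), we have
\[
e^\phi\mathcal Lv=(z''+Yz)-(2\phi'z'+\phi''z+iB_2z).
\]
Its squared norm is at least \(-2\) times the inner product of the two brackets. The function \(z\) vanishes near \(r=T\), \(\phi''\) is constant, and \(B_2(0)=0\). Integration by parts therefore gives
\begin{align*}
\|e^\phi\mathcal Lv\|^2\ge{}&\int_0^T\Big[4\phi''\big(|z'|^2+\phi'^2|z|^2\big)-2\phi'(B_1'z,z)+2(z',iB_2'z)+2(B_1z,iB_2z)\Big]dr\\
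&+\Big[2\phi'|z'|^2+2\phi''(z',z)+2\phi'(Yz,z)\Big]_{r=0}.
\end{align*}
On functions with frequencies in \(G'\), \(B_1'\) and \(B_2'\) are \(O(h)\). Also
\[
[B_1,B_2]=\D\big(\Re b\,[\D^2,\Im b]-\Im b\,[\D^2,\Re b]\big)\D=O(h\delta),
\]
so \((B_1z,iB_2z)=O(h\delta)|z|^2\). The last three terms of the integral thus contribute \(O(h/\eps)\mathcal E^2\), and the boundary term is \(O(\eps)\mathcal C^2\). By \eqref{eq:scales},
\[
\phi''=\frac h\eps\cdot\frac{\eps^2}\delta\gg\frac h\eps .
\]
Hence \((h/\eps)\mathcal E^2\le\|e^\phi\mathcal Lv\|^2+C\eps\,\mathcal C^2\) for large \(k\). With \eqref{eq:Lv},
\begin{equation}\label{eq:carleman}
\mathcal E\le Ck^{3/2}\M+C\eps h^{-1/2}\mathcal C .
\end{equation}

\subsection{The Cauchy data}

On the exterior side, \eqref{eq:S}, the Cauchy--Schwarz inequality and \eqref{eq:carleman} give
\[
\int_0^T|\tilde F|\,dr\le Ch\eps^{-5/2}\mathcal E+Ck^{3/2}\M\le C(h/\eps^3)^{1/2}\mathcal C+Ck^{3/2}\M .
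\]
On the interior side, write \(\|\cdot\|_-\) for the \(L^2\) norm on \(r<0\). Formula \eqref{eq:evan} gives \(\|v\|_-+\|v'\|_-\le C|v(0)|+C\|\tilde F\|_-\). By \eqref{eq:S}, it follows that \(\|\tilde F\|_-\le C\delta\,\mathcal C+Ck\M\).

On \(G'\) we have \(|\mathcal D|\ge c\), \(\Re\mu_+\ge0\) and \(\mu_-\ge1\). So \eqref{eq:J} and \eqref{eq:traces}, applied to each frequency, yield
\[
\mathcal C\le C\int_0^T|\tilde F|\,dr+C\|\tilde F\|_-\le o(1)\,\mathcal C+Ck^{3/2}\M .
\]
Thus \(\mathcal C\le Ck^{3/2}\M\), and \(\mathcal E\le Ck^2\M\) by \eqref{eq:carleman}. Using \(1/\eps\le k^{1/3}\) and \eqref{eq:v}, we conclude that
\[
\|e^\phi v\|+\|e^\phi v'\|+\|e^\phi v''\|\le Ck^{7/3}\M .
\]
The one-dimensional Sobolev inequality gives \eqref{eq:goal}.\qed

\section{Additional results on weights}\label{app:weights}

\begin{lemma}\label{lem:conv}
The inequalities \eqref{eq:conv} hold uniformly in \(k\).
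\end{lemma}

\begin{proof}
The function \(\min(|\cdot|,n)\) is subadditive, and \(d_j\le d_{j'}+\min(|j-j'|,n)\). So the exponential factors can be discarded. The first inequality then holds because \(|t'|\) or \(|t-t'|\) is at least \(|t|/2\).

For the second, let \(t=j-j'\). We must bound
\[
\sum_{j'}\frac{\langle ht\rangle}{(1+|t|)^N}\cdot\frac{\Theta_j(1+d_j)^N}{\Theta_{j'}(1+d_{j'})^N}.
\]
If \(d_{j'}\ge\min(d_j/2,c_0k)\), then \(1+d_j\le C(1+d_{j'})\). Since \(\Theta_j/\Theta_{j'}\le(1+|t|)^5\), the term is at most \(C(1+|t|)^{6-N}\). Otherwise \(\Theta_{j'}\ge c\) and \(|t|\ge d_j/2\). As \(d_j\le Ck\), we then have \(\langle ht\rangle\le C(1+|t|)/(1+d_j)\), and the term is at most \(C(1+d_{j'})^{-N}\), with \(d_{j'}<n\). Both bounds are summable.
\end{proof}

\begin{lemma}\label{lem:small}
If \(k_m\to\infty\) and \(0\le e_m=O(k_m^{-\infty})\), there is a weight \(\omega\) with \(e_m\le e^{-\omega(k_m)}\) for large \(m\).
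\end{lemma}

\begin{proof}
Choose \(t_1\ge2\) and \(t_{p+1}\ge2t_p\) so that \(e_m\le k_m^{-p-3}\) whenever \(k_m\ge t_p\). Then \(\omega(t)=\sum_{p\ge1}\log(1+t/t_p)\) is a weight. For \(t_p\le t<t_{p+1}\) we have \(\omega(t)\le p\log t+2\le(p+3)\log t\).
\end{proof}

\end{document}
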